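\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Stat}[Thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dO}{d_\Omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Ball separation and Gromov hyperbolicity]{Ball separation and Gromov hyperbolicity: a counterexample and a short proof of a corrected characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 51F30, 30C65; Secondary: 30F45}
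\keywords{Gromov hyperbolicity, ball separation condition, Gehring--Hayman inequality, quasihyperbolic geodesic}

\begin{abstract}
The main theorem of Guo, Huang and Wang [arXiv:2509.10403] states that a proper subdomain of a doubling length space is Gromov hyperbolic if and only if it satisfies the ball separation condition. We show that the ``if'' part is false, already for a bounded planar domain. This domain also answers negatively the question of Balogh and Buckley whether ball separation implies the Gehring--Hayman inequality.

We give a one-page proof of the ``only if'' part, in full generality and with a better constant. We also prove that the equivalence becomes true, with explicit constants, once the radius of the separating ball is truncated at a multiple of the inner distance between the end points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

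Let $\Omega$ be a proper subdomain of a length space $(X,d)$, and put $\dO(z)=d(z,\partial\Omega)$. The \emph{inner metric} and the \emph{quasihyperbolic metric} of $\Omega$ are
\[
\sigma(x,y)=\inf_\alpha\ell(\alpha)\quad\text{and}\quad k(x,y)=\inf_\alpha\ell_k(\alpha),\qquad \ell_k(\alpha)=\int_\alpha\frac{ds}{\dO},
\]
where $\alpha$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. We write $[x,y]$ for any quasihyperbolic geodesic from $x$ to $y$.

\begin{defn}
Suppose that $(\Omega,k)$ is geodesic.
\begin{enumerate}
\item $\Omega$ is \emph{$\delta$-Gromov hyperbolic} if every point on a side of a geodesic triangle in $(\Omega,k)$ is within distance $\delta$ of the union of the other two sides.
\item $\Omega$ satisfies the \emph{$C$-Gehring--Hayman inequality} if $\ell([x,y])\le C\sigma(x,y)$ for every $[x,y]$.
\item $\Omega$ satisfies the \emph{$C$-ball separation condition} if $\sigma(z,\alpha)<C\dO(z)$ for every $[x,y]$, every $z\in[x,y]$ and every rectifiable curve $\alpha$ from $x$ to $y$ in $\Omega$.
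\end{enumerate}
\end{defn}

Properties (2) and (3) originate in \cite{GH} and \cite{BK}. Bonk, Heinonen and Koskela \cite{BHK} derived them from Gromov hyperbolicity, and Balogh and Buckley proved the converse.

\begin{Thm}[\cite{BHK,BB}]
A proper subdomain of $\IR^n$ is Gromov hyperbolic if and only if it satisfies both the Gehring--Hayman inequality and the ball separation condition.
\end{Thm}

Koskela, Lammi and Manojlovi\'c \cite{KLM} extended this to bounded domains in locally compact, Ahlfors regular, annularly quasiconvex length spaces. Balogh and Buckley showed that (2) does not imply (3), and asked about the other direction.

\begin{Ques}[{\cite[p.~272]{BB}}]\label{Q}
Must a Euclidean domain with the ball separation condition satisfy the Gehring--Hayman inequality?
\end{Ques}

Call $X$ \emph{$Q$-doubling}, $Q\ge2$, if no ball of radius $r$ contains more than $Q$ points at mutual distances at least $r/2$. Guo, Huang and Wang assert a positive answer to Question~\ref{Q} in all doubling length spaces \cite[Theorem 1.9]{GHW}, and use it to obtain their main theorem.

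\begin{Stat}[{\cite[Theorem 1.7]{GHW}}]\label{S}
Let $\Omega$ be a proper subdomain of a $Q$-doubling length space, with $(\Omega,k)$ geodesic. Then $\Omega$ is $\delta$-Gromov hyperbolic if and only if it satisfies the $C$-ball separation condition, where $\delta$ and $C$ depend explicitly on each other and on $Q$.
\end{Stat}

\subsection{Main results}

We set out to simplify the proof of Statement~\ref{S}. It cannot be proved at full strength, because its ``if'' part is false.

\begin{thm}\label{thm:counter}
There is a bounded domain in $\IR^2$ which satisfies the ball separation condition, but fails the Gehring--Hayman inequality and is not Gromov hyperbolic.
\end{thm}

Thus Question~\ref{Q} has a negative answer. Before the planar domain we give, in Subsection~\ref{sec:graph}, a metric graph in which everything can be computed exactly. That example alone refutes Statement~\ref{S}.

The ``only if'' part is true, and one change in the separation condition restores the equivalence.

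\begin{thm}\label{thm:main}
Let $\Omega$ be a proper subdomain of a $Q$-doubling length space, with $(\Omega,k)$ geodesic, and put $q=\log_2Q$. The following are equivalent, where $\delta,C\ge1$.
\begin{enumerate}
\item[(a)] $\Omega$ is $\delta$-Gromov hyperbolic.
\item[(b)] $\Omega$ satisfies the $C$-ball separation condition and the $C$-Gehring--Hayman inequality.
\item[(c)] $\Omega$ satisfies the \emph{truncated ball separation condition}: for every $[x,y]$, every $z\in[x,y]$ and every rectifiable curve $\alpha$ from $x$ to $y$ in $\Omega$,
\[
\sigma(z,\alpha)\le C\min\{\dO(z),\sigma(x,y)\}.
\]
\end{enumerate}
More precisely, {\rm(a)} implies {\rm(b)} with $C=\exp(162q^2\delta^2)$, {\rm(b)} implies {\rm(c)} with the same $C$, and {\rm(c)} implies {\rm(a)} with $\delta=(3C+3)^{7q}$.
\end{thm}

No measure, local compactness or boundedness is assumed. The implication (a)$\Rightarrow$(b) contains the ``only if'' part of Statement~\ref{S}, for which \cite[Theorem 3.1]{GHW} gives the constant $\exp((2\delta Q)^{192(1+\delta)})$.

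\begin{rem}
Our examples also contradict Theorems 1.9 and 4.1 of \cite{GHW}. The proof of the latter ends with a packing argument. It infers that certain points are well separated because their distances from a base point are, up to a common factor, different sums of powers of $2^{1/(4Q)}$. This inference is not valid, since such sums can be very close. The proofs of Corollary 1.8 and of the applications in Section 6 of \cite{GHW}, and of some results in \cite{GaHe}, rely on Theorem 1.9. We make no claim about those statements themselves.

Our numbering refers to the version of \cite{GHW} whose title is given in the bibliography. We recall, but have not been able to check, that an earlier version stated (a)$\Leftrightarrow$(b) and announced a negative answer to Question~\ref{Q}. The examples below were constructed without access to that version.
\end{rem}

\subsection{Outline of the proofs}

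\subsubsection*{On the proof of Theorem~\ref{thm:main}}
Both conclusions of (a)$\Rightarrow$(b) come from Lemma~\ref{lem:key}. Consider the geodesics from a point $z$ to the points of a curve $\alpha$. By doubling, a ball of radius $R$ contains only polynomially many Whitney balls of size at least $R/n^2$. By hyperbolicity, a Whitney ball at distance $n$ from $z$ casts an exponentially small shadow on $\alpha$. For large $n$ these shadows cannot cover $\alpha$, and a geodesic which avoids all these Whitney balls is short.

The closest earlier argument is \cite[Lemma 4.1]{KLM}, which builds on \cite{KL}. It uses the same family of geodesics and shadows, together with uniformization, a Frostman measure and H\"older's inequality. We replace those three tools by a count and by the chain argument of Frink \cite{Fr}, familiar from the construction of visual metrics \cite[Chapter 7]{GdH}. The idea of playing the branching of geodesics against metric doubling is in \cite[Section 3]{GHW}, where it is carried out by a nested iteration with three auxiliary classes of curves.

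The implication (b)$\Rightarrow$(c) is immediate, since $\sigma(z,\alpha)\le\sigma(z,x)\le\ell([x,y])$. The implication (c)$\Rightarrow$(a) is a variant of the sufficiency theorem of \cite{BB}. As in \cite[Section 5]{GHW}, we work directly with a triangle, and use that a point close to both halves of a geodesic is close to the point dividing them.

\subsubsection*{On the proof of Theorem~\ref{thm:counter}}
Two strands run down to a common boundary point, and a sparse sequence of rungs joins them. Each rung climbs slowly away from that point and comes back down. The rungs are very short, so the two strands are close in the inner metric. Hence ball separation only asks that a geodesic should not descend much further than its competitors do. We choose the quasihyperbolic length of each rung to match that of the route along the strands. Then a geodesic gains nothing by descending, while the triangles become arbitrarily thick.

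\medskip
\textbf{Structure.} Section~\ref{sec:pre} collects elementary estimates. Section~\ref{sec:nec} proves (a)$\Rightarrow$(b), Section~\ref{sec:ex} contains the examples, and Section~\ref{sec:suf} proves (c)$\Rightarrow$(a). No result of \cite{GHW} is used. Outside results are needed only for the planar example, and are stated there.

\smallskip
\textbf{Notations.} Curves are rectifiable and, unless stated otherwise, lie in $\Omega$. Geodesics are quasihyperbolic. The subcurve of $\alpha$ from $u$ to $v$ is $\alpha[u,v]$, and $\IB(a,R)$ is an open ball of $(X,d)$.

\section{Preliminaries}\label{sec:pre}

Along any curve, $\log\dO$ is $1$-Lipschitz with respect to quasihyperbolic arc length. So a curve $\alpha$ starting at $x$ with $\ell_k(\alpha)=L$ satisfies
\begin{equation}\label{eq:len}
(1-e^{-L})\dO(x)\le\ell(\alpha)\le(e^L-1)\dO(x).
\end{equation}
A curve in $X$ which starts at $x\in\Omega$ and is shorter than $\dO(x)$ stays in $\Omega$. Since $X$ is a length space, it follows that $d$, $\sigma$ and $k$ give the same topology on $\Omega$, that $\ell_k$ is the length in the metric $k$, and that
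\begin{equation}\label{eq:sep}
k(x,y)\ge1\quad\Longrightarrow\quad d(x,y)\ge\tfrac12\dO(x).
\end{equation}
By the triangle inequality, the Gromov product $(x|y)_z=\frac12(k(x,z)+k(y,z)-k(x,y))$ satisfies
\begin{equation}\label{eq:gp}
0\le(x|y)_z\le k(z,[x,y]).
\end{equation}

\begin{lem}\label{lem:count}
Let $X$ be $Q$-doubling, $q=\log_2Q$ and $0<s\le R$. A ball of radius $R$ contains at most $(4R/s)^q$ points of $\{z\in\Omega:\dO(z)\ge s\}$ whose mutual $k$-distances are at least $1$.
\end{lem}

\begin{proof}
By \eqref{eq:sep}, the points are $s/2$-separated for $d$. Let $j=\lceil\log_2(2R/s)\rceil$. Taking maximal separated sets repeatedly, we cover the ball by at most $Q^{j-1}$ balls of radius $2^{1-j}R\le s$. Each contains at most $Q$ of the points, and $Q^j\le(4R/s)^q$.
\end{proof}

\section{Gromov hyperbolicity implies ball separation and the Gehring--Hayman inequality}\label{sec:nec}

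In this section we assume (a) of Theorem~\ref{thm:main}, and put $N=(9q\delta)^2\ge81$. Note that each side of a geodesic quadrilateral lies within $2\delta$ of the union of the other three.

\subsection{Finding a short geodesic}

\begin{lem}\label{lem:chain}
Fix $z\in\Omega$ and put $\omega(E)=2^{-k(z,E)/(2\delta)}$ for $E\subset\Omega$. For all $a_0,\dots,a_m\in\Omega$, $m\ge1$, and all choices of geodesics,
\[
\omega([a_0,a_m])\le2\sum_{j=1}^m\omega([a_{j-1},a_j]).
\]
\end{lem}

\begin{proof}
We use induction on $m$. Let $\Sigma$ be the sum. Choose $j$ so that the terms before the $j$th add up to at most $\Sigma/2$, and so do the terms after it. Consider $[a_0,a_{j-1}]$, $[a_{j-1},a_j]$ and $[a_j,a_m]$, omitting the first if $j=1$ and the last if $j=m$. By the induction hypothesis, each has $\omega\le\Sigma$. Since $[a_0,a_m]$ lies within $2\delta$ of their union, $\omega([a_0,a_m])\le2\Sigma$.
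\end{proof}

\begin{lem}\label{lem:key}
Let $\alpha$ be a curve from $u$ to $v$, let $z\in\Omega$ satisfy $k(z,[u,v])\le2\delta$, and let $B\subset X$ be any ball of radius $R$. Then there is a geodesic $\tau$ from $z$ to a point of $\alpha$ such that the set $\{w\in\tau\cap B:k(z,w)\ge N\}$ has length at most $R/N$.
\end{lem}

\begin{proof}
Call $w\in B\cap\Omega$ \emph{bad} if $k(z,w)\ge N$ and $\dO(w)\ge R/k(z,w)^2$. If $\tau$ has no bad point, then the length in question is at most $\int_N^\infty Rt^{-2}\,dt=R/N$. So suppose that every geodesic from $z$ to a point of $\alpha$ has a bad point.

For each integer $n$ with $N<n\le1+\max_\alpha k(z,\cdot)$, let $P_n$ be a maximal set of bad points $w$ with $n-1\le k(z,w)<n$ and with mutual $k$-distances at least $1$. By Lemma~\ref{lem:count}, $P_n$ has at most $(2n)^{2q}$ elements. The \emph{shadow} of $p\in P_n$ is the closed set
\[
S_p=\{a\in\alpha:\ k(z,p)+k(p,a)\le k(z,a)+2\}.
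\]
It contains $a\in\alpha$ whenever $k(p,[z,a])\le1$, so these finitely many shadows cover $\alpha$. For $a,b\in S_p$ we have
\[
k(z,[a,b])\ge(a|b)_z\ge k(z,p)-2\ge n-3 .
\]
Since $\alpha$ is connected, there is a chain $u=a_0,\dots,a_m=v$ in which consecutive points lie in a common shadow and no shadow is used twice. Lemma~\ref{lem:chain} gives
\[
\frac12\le\omega([u,v])\le2\sum_{n>N}(2n)^{2q}\,2^{-(n-3)/(2\delta)}.
\]
For $n>N$ we have $n-3\ge8q\delta\sqrt n\ge8q\delta\log_2(2n)$. So the $n$th term is at most $(2n)^{-2}$, and the right-hand side is at most $1/160$. This is a contradiction.
\end{proof}

\subsection{The ball separation condition}

Let $z\in[x,y]$, and let $\alpha$ join $x$ to $y$. Apply Lemma~\ref{lem:key} with $B=\IB(z,R)$ and $R=2e^N\dO(z)$. By \eqref{eq:len}, the part of $\tau$ within $k$-distance $N$ of $z$ is shorter than $R/2$. Hence $\tau\cap B$ is shorter than $R$, so $\tau$ cannot leave $B$. Therefore
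\[
\sigma(z,\alpha)\le\ell(\tau)<2e^N\dO(z).
\]
This proves the ``only if'' part of Statement~\ref{S}. \qed

\subsection{The Gehring--Hayman inequality}

Let $\gamma=[x,y]$ and $L=k(x,y)$, and let $\alpha$ join $x$ to $y$. If $L<6\delta$, then \eqref{eq:len} gives $\ell(\gamma)\le e^{6\delta}\ell(\alpha)$. So let $m=\lfloor L/(6\delta)\rfloor\ge1$.

The function $g(w)=(w|y)_x$ is $1$-Lipschitz for $k$, and equals $k(x,\cdot)$ on $\gamma$. For $0\le j\le m$, let $u_j$ be the first point of $\alpha$ with $g(u_j)=6\delta j$. For $1\le j\le m$, let $z_j\in\gamma$ satisfy $g(z_j)=6\delta j-3\delta$, and put $l_j=\ell(\alpha[u_{j-1},u_j])$. We claim that
\begin{equation}\label{eq:piece}
\dO(z_j)\le4e^Nl_j .
\end{equation}

By \eqref{eq:gp} and the identity $(w|x)_{z}-(w|y)_{z}=g(z)-g(w)$, the point $z_j$ has $k$-distance at least $3\delta$ from both $[x,u_{j-1}]$ and $[u_j,y]$. Hence $k(z_j,[u_{j-1},u_j])\le2\delta$. Apply Lemma~\ref{lem:key} to $z_j$, $\alpha[u_{j-1},u_j]$ and $B=\IB(u_j,2l_j)$. Let $w$ be the point of $\tau$ with $k(z_j,w)=N$, or the end point of $\tau$ if there is no such point. Then $w\in B$, for otherwise the rest of $\tau$ would have length at least $l_j>2l_j/N$ in $B$. Since $k(u_{j-1},u_j)\ge6\delta$, \eqref{eq:sep} gives $\dO(u_j)\le2l_j$. So $\dO(w)\le4l_j$, and \eqref{eq:piece} follows.

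Every point of $\gamma$ is within $k$-distance $9\delta$ of some $z_j$. By \eqref{eq:len} and \eqref{eq:piece},
\[
\ell(\gamma)\le2e^{9\delta}\sum_{j=1}^m\dO(z_j)\le8e^{9\delta+N}\ell(\alpha)\le e^{2N}\ell(\alpha).
\]
Thus (b) holds with $C=e^{2N}$. \qed

\section{Ball separation implies neither the Gehring--Hayman inequality nor Gromov hyperbolicity}\label{sec:ex}

Throughout this section, $D_n=4^n$ for $n\ge1$.

\subsection{A metric graph}\label{sec:graph}

Start with the line, viewed as a graph with vertex set $\mathbb Z$. For each $n$, attach a \emph{rung} $\Gamma_n$: a path with $2D_n$ new edges and vertices $v_{n,j}$, $|j|\le D_n$, whose ends $v_{n,\pm D_n}$ are the vertices $\pm D_n$ of the line. Call the resulting graph $G$. Define the \emph{depth} $h$ and the \emph{size} $r$ of its vertices by
\[
h(j)=|j|\quad(j\in\mathbb Z),\qquad h(v_{n,j})=\Big\lfloor\frac{D_n+|j|}2\Big\rfloor,\qquad r(v)=4^{-h(v)}.
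\]
Degrees are at most $3$, and the depths of adjacent vertices differ by at most $1$. There are at most $6$ vertices of each depth, because the intervals $[D_n/2,D_n]$ are disjoint.

Give an edge $uv$ the length $2r(u)$ if $h(u)=h(v)$, and the length $|r(u)-r(v)|$ otherwise. At each vertex $v$ attach a \emph{whisker}, that is, a segment of length $r(v)$. Let $X$ be the resulting length space, and let $\Omega$ be $X$ without the free ends of the whiskers. Each edge or whisker at $v$ has length between $\frac34r(v)$ and $3r(v)$, and together they have length at most $10r(v)$. Summing over the depths, we find for every $s>0$:
\begin{equation}\label{eq:total}
\text{the edges and whiskers at vertices of size at most $s$ have total length at most $80s$.}
\end{equation}

\step{Step 1. $X$ is doubling.}
We check that a ball of radius $R$ has total length at most $400R$. If it contains no vertex of $G$, it is an interval. Otherwise it lies in $\IB(v,2R)$ for a vertex $v$. If $r(v)\ge3R$, then $\IB(v,2R)$ is a star of total length at most $8R$. If $r(v)<3R$, then all vertices in $\IB(v,2R)$ have size less than $5R$, since $r$ is $1$-Lipschitz, and \eqref{eq:total} applies.

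Now take two or more $R/2$-separated points in $\IB(a,R)$. The balls of radius $R/4$ about them are disjoint, lie in $\IB(a,5R/4)$, and each has total length at least $R/4$. So $X$ is $2000$-doubling.

\step{Step 2. The quasihyperbolic metric.}
Since $r$ is $1$-Lipschitz, $\dO(v)=r(v)$ at every vertex. Along an edge $uv$ with $r(u)\le r(v)$, the function $\dO$ has slope $\pm1$. It either rises from $r(u)$ to $4r(u)$, or rises to $2r(u)$ and falls back. In both cases the edge has quasihyperbolic length $\log4$. We take $\log4$ as the unit of $k$ in this subsection. Then $(\Omega,k)$ is the graph $G$ with edges of length $1$ and with an infinite ray at each vertex. In particular, it is geodesic.

Put $\pi(j)=\pi(v_{n,j})=j$, and extend $\pi$ and $h$ linearly over these unit edges. Then $\pi$ is $1$-Lipschitz on $(G,k)$. Hence all segments of the line and all rungs are geodesics.

\step{Step 3. The inner metric.}
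For each integer $m\ge0$, the subgraph spanned by the vertices of depth at least $m$ is connected. Indeed, each of its vertices is joined within it to one of the rays $\pm[m,\infty)$, and these rays are joined by any $\Gamma_n$ with $D_n/2\ge m$. By \eqref{eq:total}, this subgraph has $\sigma$-diameter at most $80\cdot4^{-m}$. If $z\in G$ and $m=\lfloor h(z)\rfloor$, then $\dO(z)\ge4^{-m-1}$. Therefore
\begin{equation}\label{eq:deep}
\sigma(z,w)\le320\,\dO(z)\qquad\text{for all }z,w\in G\text{ with }h(w)\ge h(z).
\end{equation}

\step{Step 4. Ball separation holds.}
Let $z\in\gamma=[x,y]$, and let $\alpha$ join $x$ to $y$. If $z\notin G$, then $z$ is an end point of $\gamma$ or separates $x$ from $y$, so $z\in\alpha$. If $z\in G$, we may discard the parts of $\gamma$ and $\alpha$ in the whiskers, and assume that both curves lie in $G$. Let $M=\max_\alpha h$. By \eqref{eq:deep}, it suffices to show that $h\le M$ on $\gamma$.

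Let $W$ be the component of $\{w\in G:h(w)\le M\}$ which contains $\alpha$. There are two possibilities:
\[
W=[-s,s]\cup\bigcup_{D_n\le s}\Gamma_n\ \text{ with }s=M,\qquad\text{or}\qquad W=\{w\in\Gamma_n:|\pi(w)|\le s\}\ \text{ with }s<D_n.
\]
In both cases $W$ is attached to the rest of $G$ only at two points $p_\pm$ with $\pi(p_\pm)=\pm s$. These points are joined in $W$ by a path of $k$-length $2s$. An arc which leaves $W$ at one of them and returns at the other passes through points with $|\pi|>s$, so its $k$-length exceeds $2s$. Hence $\gamma\subset W$, and $\Omega$ satisfies the $321$-ball separation condition.

\step{Step 5. The other two properties fail.}
The geodesics $\Gamma_n$ and $[-D_n,D_n]\subset\IR$ have the same end points, and the midpoint of $\Gamma_n$ has $k$-distance $D_n$ from the line. So $\Omega$ is not Gromov hyperbolic. For integers $m\ge1$, the geodesic $[-m,m]\subset\IR$ has length greater than $1$ in $X$, whereas $\sigma(-m,m)\le80\cdot4^{-m}$. So the Gehring--Hayman inequality fails. \qed

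\subsection{Proof of Theorem~\ref{thm:counter}}

We now thicken this example. Write $z=e^{(-t+i\theta)/10}$, and call $t=t(z)$ the \emph{depth} of $z$. A \emph{cell} is a closed unit square of the integer grid in the coordinates $(t,\theta)$. Translations in these coordinates are similarities of the plane. For integers $E_n\in[D_n/2,D_n-1]$, to be chosen in Step 1, consider the sets
\begin{align*}
&[0,\infty)\times[3,7]&&\text{(strand)},&&[D_n,D_n+1]\times[1,9]&&\text{(crossbars)},\\
&[E_n,D_n]\times[1,2]&&\text{(legs)},&&[E_n-1,E_n]\times[-2,2]&&\text{(tops)},
\end{align*}
together with their mirror images in the real axis $\theta=0$. Let $\Omega$ be the interior of their union; see Figure~\ref{fig}. It is a bounded domain, and $0\in\partial\Omega$. The $n$th \emph{rung} is the part of $\Omega$ in the $n$th top and its two legs with $t<D_n$. All constants implicit in $O(\cdot)$ are absolute.

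\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.17]
\foreach \s in {1,-1}{
 \fill[gray!55] (0,3*\s) rectangle (62,7*\s);
 \foreach \E/\D in {3/4,12/16,42/56}{
  \fill[gray!55] (\D,\s) rectangle (\D+1,9*\s);
  \fill[gray!55] (\E,\s) rectangle (\D,2*\s);
  \fill[gray!55] (\E-1,0) rectangle (\E,2*\s);}}
\draw[->,dashed] (-2,0)--(65,0) node[right]{$t$};
\end{tikzpicture}
\caption{A sketch of $\Omega$ in the coordinates $(t,\theta)$.}\label{fig}
\end{figure}

We use three classical facts. Quasihyperbolic geodesics exist in Euclidean domains \cite{GO}. Bounded Lipschitz domains are uniform. Finally, for each uniform domain $V$ there is $A\ge1$ such that every quasihyperbolic geodesic $\gamma$ of $V$, with end points $u$ and $v$, satisfies
\begin{equation}\label{eq:GO}
\ell(\gamma)\le A|u-v|,\qquad \min\{\ell(\gamma[u,w]),\ell(\gamma[w,v])\}\le A\,d_V(w)\quad(w\in\gamma);
\end{equation}
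see \cite{GO} or \cite[Theorem 2.10]{BHK}.

\step{Step 1. The choice of $E_n$.}
Let $U$ be the interior of the union of the upper strand and its crossbars. It does not depend on the $E_n$. Let $a(t)$ be the point $(t,5)$ on its axis. Define $\phi(t)=0$ for $t\le2$ and
\[
\phi(t)=\int_2^t\frac{|a(s)|}{10\,d_U(a(s))}\,ds\qquad(t\ge2).
\]
For $s\ge2$ we have $|a(s)|\sin\frac15\le d_U(a(s))\le|a(s)|$, so $\frac1{10}\le\phi'(s)\le1$. Put
\[
\lambda=\frac1{10\sin(1/20)}\ge2,\qquad E_n=D_n-\lceil\phi(D_n)/\lambda\rceil .
\]
Then $E_n\in[D_n/2,D_n-1]$ and $D_n-E_n\to\infty$.

On each circle about $0$, the arc lying in $U$ is centered on the axis, and no arc lying in $\Omega$ is longer. Hence any disk in $\Omega$, rotated about $0$ until its center is on the axis, lies in $U$. This gives $\dO(z)\le d_U(a(t(z)))$, with equality on the axis. Consequently
\begin{equation}\label{eq:phi}
k(z,w)\ge|\phi(t(z))-\phi(t(w))|\qquad(z,w\in\Omega),
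\end{equation}
with equality for points of depth at least $2$ on the axis.

In the $n$th legs, $\dO(z)\le|z|\sin\frac1{20}$ when $t(z)\le D_n-1$, and $\dO(z)\ge|z|\sin\frac1{20}$ on their axes $\theta=\pm\frac32$. So a curve in a leg along which the depth changes by $T$ has $k$-length at least $\lambda(T-1)$. The corresponding segment of the axis of the leg has $k$-length at most $\lambda T$.

\step{Step 2. Geodesics keep away from the walls.}
There is $c>0$ such that
\begin{equation}\label{eq:cigar}
\dO(z)\ge c\min\{|z|,\sigma(z,x),\sigma(z,y)\}\qquad\text{whenever }z\in[x,y].
\end{equation}
To see this, let $V$ be the intersection of $\Omega$ with the open block of four cells around a grid vertex nearest to $z$ in the coordinates $(t,\theta)$. The cells of $\Omega$ around any vertex are consecutive, so $V$ is a Lipschitz domain. Up to similarity there are finitely many such $V$, so \eqref{eq:GO} holds for all of them with one $A$. Also, $V$ and $\Omega$ agree in $\IB(z,|z|/30)$.

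Suppose that \eqref{eq:cigar} fails, with $c$ sufficiently small in terms of $A$. Then $[x,y]$ has a subarc $\gamma'$ of length $4A\dO(z)$ with midpoint $z$. By \eqref{eq:GO}, both $\gamma'$ and a geodesic of $V$ with the same end points lie in $\IB(z,|z|/100)$, where $d_V=\dO$. So $\gamma'$ is itself a geodesic of $V$. Then \eqref{eq:GO} gives $2A\dO(z)\le A\dO(z)$, which is absurd.

Call $z\in\Omega$ \emph{thick} if $\dO(z)\ge c|z|/10$. Using straight segments in the coordinates $(t,\theta)$, we see that a thick point has $k$-distance $O(1)$ from the center of its cell, and that the centers of two cells of $\Omega$ with a common side have $k$-distance $O(1)$.

\step{Step 3. The distance to the real axis.}
Let $F(z)=k(z,\Omega\cap\IR)$. We show:
\begin{equation}\label{eq:mono}
\text{if $z$ is a deepest point of a curve and $p$ is a thick point of it, then }F(z)\ge F(p)-O(1).
\end{equation}
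Define $f=\lambda\max\{t-E_n,0\}$ on the $n$th rung, and $f=\phi(t)$ outside the rungs. By the choice of $E_n$, we have $f\le\phi(D_n)+\lambda$ on the $n$th rung. The claim follows from three inequalities.

First, $F(p)\le f(p)+O(1)$. Indeed, from $p$ we reach the axis of a leg or of a strand at cost $O(1)$. We then follow it to the top, or to depth $2$, respectively.

Second, $f(p)\le f(z)+\lambda$. This is clear if the curve stays in one rung. Otherwise it reaches depth $D_n$ whenever it visits the $n$th rung. So $z$ lies outside the rungs, and $f\le\phi(t(z))+\lambda=f(z)+\lambda$ on the whole curve.

Third, $f(z)\le F(z)+2\lambda$. Consider any curve from $\Omega\cap\IR$ to $z$. It starts in a top, say the $n$th. If it stays in that rung, its $k$-length is at least $f(z)-\lambda$ by Step 1. Otherwise it runs through a whole leg, and reaches depth $D_n$ at cost at least $\phi(D_n)-\lambda$. By \eqref{eq:phi}, it reaches each later point $w$ at cost at least $\phi(t(w))-\lambda$. Take $w=z$ if $z$ is outside the rungs. If $z$ is in the $m$th rung, take for $w$ the point of depth $D_m$ at which the curve last enters that rung.

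\step{Step 4. Geodesics do not descend needlessly.}
Let $\gamma=[x,y]$, and let $\alpha$ join $x$ to $y$. We claim that
\begin{equation}\label{eq:minimax}
\max_\gamma t\le\max_\alpha t+O(1).
\end{equation}
Choose $M\in\mathbb Z+\frac12$ with $1\le M-\max_\alpha t\le2$, and let $W$ be the component of $\Omega\cap\{t<M\}$ containing $\alpha$. By construction, $\Omega\cap\partial W$ is either one arc or two mirror-image arcs of the circle $t=M$, each crossing at most $8$ cells.

Let $z$ be a deepest point of $\gamma$. We may assume that $t(z)>M$. Let $p$ and $p'$ be the first and last points of $\gamma$ outside $W$. Then $z\in\gamma[p,p']$, and $p,p'\in\partial W$ are thick by \eqref{eq:cigar}. If they lie on the same arc, then $k(p,z)\le k(p,p')=O(1)$.

Otherwise $k(p',\bar p)=O(1)$, and $\gamma[p,p']$ meets the real axis. After interchanging $p$ and $p'$ if necessary, it does so between $z$ and $p'$. By the symmetry of $\Omega$,
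\[
k(p,z)+F(z)+F(p')\le k(p,p')\le2F(p)+O(1)\quad\text{and}\quad F(p')\ge F(p)-O(1).
\]
Together with \eqref{eq:mono}, this again gives $k(p,z)=O(1)$. Since $\dO(w)\le|w|$ on $\Omega$, we have $t(z)-M\le10k(p,z)$. This proves \eqref{eq:minimax}.

\step{Step 5. Conclusion.}
As for the graph, the cells of $\Omega$ in $\{t\ge m\}$ are connected through common sides for each integer $m\ge0$. There are boundedly many at each depth, so their diameters add up to $O(e^{-m/10})$. Hence $\sigma(z,w)=O(|z|)$ whenever $t(w)\ge t(z)-O(1)$. For $z\in\gamma$ and $\alpha$ as in Step 4, \eqref{eq:minimax} and \eqref{eq:cigar} now give
\[
\sigma(z,\alpha)=O\big(\min\{|z|,\sigma(z,x),\sigma(z,y)\}\big)=O(\dO(z)).
\]
This is the ball separation condition.

Finally, let $x=a(D_n)$ with $n$ large. A curve through the first rung joins $x$ to $\bar x$ at depth at most $D_n$. By \eqref{eq:minimax}, $[x,\bar x]$ crosses the real axis in one of the first $n$ tops, hence at depth at most $E_n$. Thus
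\[
\ell([x,\bar x])\ge\big(e^{(D_n-E_n)/10}-1\big)|x|,\qquad\text{whereas}\qquad\sigma(x,\bar x)=O(|x|).
\]
So the Gehring--Hayman inequality fails. By Section~\ref{sec:nec}, $\Omega$ is not Gromov hyperbolic. \qed

\section{Truncated ball separation implies Gromov hyperbolicity}\label{sec:suf}

Assume (c) of Theorem~\ref{thm:main}, and put $K=C+1$. In this section ``within'' refers to the metric $\sigma$. We record two consequences of (c), for $s,r>0$:
\begin{align}
&\text{if $\dO\ge s$ on some curve from $x$ to $y$, then $\dO\ge s/K$ on $[x,y]$;}\label{eq:thick}\\
&\text{if $x$ and $y$ are within $r$ of $w$, then $\sigma(w,\cdot)<2Kr$ on $[x,y]$.}\label{eq:diam}
\end{align}
The first holds because $\dO$ is $1$-Lipschitz. For the second, apply (c) to an almost shortest curve from $x$ to $y$ through $w$.

Consider a geodesic triangle with sides $[x,y]$, $\beta_x=[x,o]$ and $\beta_y=[y,o]$. A point $z\in[x,y]$ divides that side into $\gamma_x\ni x$ and $\gamma_y\ni y$. We must bound $k(z,\beta_x\cup\beta_y)$. Rescale $d$ so that $\dO(z)=1$, and put
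\[
\varepsilon=\frac1{28K},\qquad s=\frac{\varepsilon}{K^2}.
\]
If $w$ is within $7\varepsilon$ of both $\gamma_x$ and $\gamma_y$, then \eqref{eq:diam}, applied to a subarc of $[x,y]$ through $z$, gives $\sigma(w,z)<\frac12$. Thus
\begin{equation}\label{eq:halves}
\text{every point within $7\varepsilon$ of both $\gamma_x$ and $\gamma_y$ has $\dO\ge\tfrac12$.}
\end{equation}

\step{Step 1. Choosing a side.}
After interchanging $x$ and $y$ if necessary, there are a subarc $\beta=\beta_x[x,b]$ and a connected union $Y$ of two curves, with $z,b\in Y$, such that
\begin{enumerate}
\item[(i)] $\sigma(z,\beta)<K$;
\item[(ii)] every point within $2\varepsilon$ of both $\gamma_x$ and $Y$ has $\dO\ge\frac12$.
\end{enumerate}

Suppose first that a curve $\xi$ shorter than $5\varepsilon$ joins a point $b\in\beta_x$ to a point $y'\in\gamma_y$. Take $Y=\gamma_y\cup\xi$. Then (ii) follows from \eqref{eq:halves}. For (i), apply (c) to the subarc of $[x,y]$ from $x$ to $y'$ and the curve $\beta\cup\xi$.

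By symmetry, the remaining case is that $\sigma(\beta_x,\gamma_y)\ge5\varepsilon$ and $\sigma(\beta_y,\gamma_x)\ge5\varepsilon$. By (c), we may assume that $\sigma(z,\beta_x)\le C$. Take $b=o$ and $Y=\gamma_y\cup\beta_y$. No point is within $2\varepsilon$ of both $\gamma_x$ and $\beta_y$, so (ii) again follows from \eqref{eq:halves}.

\step{Step 2. Reaching $\beta$ away from the boundary.}
Let $v$ be the first point of $\beta$, starting from $x$, with $\sigma(v,Y)\le\varepsilon$. We claim that $\dO\ge s$ on $[z,v]$.

Suppose that $w\in[z,v]$ and $\dO(w)<s$. We can join $z$ to $v$ by a curve in $Y$ followed by an almost shortest curve from $Y$ to $v$. So (c) gives $\sigma(w,Y)\le Cs+\varepsilon\le2\varepsilon$.

We can also join $z$ to $v$ by $\gamma_x\cup\beta[x,v]$. So some point $p$ of this curve is within $Cs$ of $w$, and then $\dO(p)\le Ks$. If $p\notin\gamma_x$, then $\sigma(p,Y)\ge\varepsilon$ by the choice of $v$. The end points of the geodesic $\beta$ are joined in $\gamma_x\cup Y$, so in this case (c) gives $\sigma(p,\gamma_x\cup Y)\le CKs<\varepsilon$. Hence $\sigma(p,\gamma_x)<\varepsilon$ in every case, and $\sigma(w,\gamma_x)\le2\varepsilon$. This contradicts (ii).

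\step{Step 3. Moving along $\beta$ towards $z$.}
By (i), a curve $\eta$ shorter than $K$ joins $z$ to some $v'\in\beta$. Let $u$ be the first point of $\beta[v,v']$, starting from $v$, with $\sigma(z,u)\le2K$. If $u\ne v$, then every $p\in\beta[v,u]$ has $\sigma(p,\eta)\ge K$. Applying (c) to the geodesic $\beta[v,v']$ and the curve $[v,z]\cup\eta$, we find that $C\dO(p)\ge K$ or $K\dO(p)\ge s$.

Therefore $\dO\ge s/K$ on $[z,v]\cup\beta[v,u]$. By \eqref{eq:thick} and \eqref{eq:diam},
\begin{equation}\label{eq:last}
\dO\ge s/K^2\ \text{ on }[z,u],\qquad\text{and}\qquad[z,u]\subset\IB(z,4K^2).
\end{equation}
Apply Lemma~\ref{lem:count} to the points of $[z,u]$ at integer $k$-distance from $z$. This gives
\[
k(z,\beta_x\cup\beta_y)\le k(z,u)\le(16K^4/s)^q=(448K^7)^q\le(3K)^{7q},
\]
which completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}
Under (b), doubling is not needed in this section. Indeed, then $\ell([z,u])\le2CK$, and the first part of \eqref{eq:last} gives $\delta=56(C+1)^7$.
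\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} Z. M. Balogh and S. M. Buckley, \emph{Geometric characterizations of Gromov hyperbolicity}, Invent. Math. \textbf{153} (2003), 261--301.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BK} S. M. Buckley and P. Koskela, \emph{Sobolev--Poincar\'e implies John}, Math. Res. Lett. \textbf{2} (1995), 577--593.

\bibitem{Fr} A. H. Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. \textbf{43} (1937), 133--142.

\bibitem{GaHe} S.-J. Gao and M. He, \emph{Characterizations of $\varphi$-inner uniform domains and $\varphi$-uniform domains in metric spaces}, arXiv:2610.39574.

\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory of conformal mapping}, J. Math. Pures Appl. (9) \textbf{41} (1962), 353--361.

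\bibitem{GO} F. W. Gehring and B. G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

\bibitem{GdH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. \textbf{83}, Birkh\"auser, 1990.

\bibitem{GHW} C.-Y. Guo, M. Huang and X. Wang, \emph{Gromov hyperbolicity III: An improved geometric characterization and its applications}, arXiv:2509.10403.

\bibitem{KL} P. Koskela and P. Lammi, \emph{Gehring--Hayman theorem for conformal deformations}, Comment. Math. Helv. \textbf{88} (2013), 185--203.

\bibitem{KLM} P. Koskela, P. Lammi and V. Manojlovi\'c, \emph{Gromov hyperbolicity and quasihyperbolic geodesics}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 975--990; arXiv:1204.4996.

\end{thebibliography}

\end{document}
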